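# Multicolour Ramsey numbers of paths and even cycles: the coefficient is $k-\frac78+o(1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been conjectured that, for every $k\ge3$, the $k$-colour Ramsey number of the $n$-vertex path is $(k-1+o(1))n$. The best known upper bound for $k\ge4$ is $(k-\frac12+o(1))n$. We disprove the conjecture for all large $k$ and determine the correct additive constant. The Ramsey numbers of paths and even cycles are $(\rho_k+o(1))n$, where $k-\rho_k\to\frac78$ as $k\to\infty$. The same coefficient governs monochromatic even cycles in sparse random graphs.

## 1. Introduction

Let $R_k(H)$ be the least $N$ such that every $k$-colouring of the edges of $K_N$ contains a monochromatic copy of $H$. Write $P_n$ and $C_n$ for the path and the cycle on $n$ vertices.

Araújo, Pavez-Signé and Sanhueza-Matamala [1] showed that, with two colours, a random graph of density $p$ needs only $R_2(C_n)+O(1/p)$ vertices to force a monochromatic $C_n$. With many colours and even $n$, the answer has not been known even for the complete graph.

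**Previous results.** Both $R_k(P_n)$ and, for even $n$, $R_k(C_n)$ are asymptotic to $3n/2$ when $k=2$ [5, 8, 13], and to $2n$ when $k=3$ [6, 10].

For $k\ge4$, the best lower bound has been $(k-1+o(1))n$. It comes from affine planes when $k-1$ is a prime power (see [3]), and from a construction of Sun, Yang, Xu and Li [15] for all $k$.

The upper bound $(k+o(1))n$ follows from the Erdős–Gallai theorem [4] for paths, and is due to Łuczak, Simonovits and Skokan [12] for even cycles. Its coefficient was improved to

- $k-\frac{k}{16k^3+1}$ by Sárközy [14],
- $k-\frac14$ by Davies, Jenssen and Roberts [3],
- $k-\frac12$ by Knierim and Su [11].

The lower bound has been conjectured to be the truth. See [2, Section 5] for a statement of this conjecture from November 2026, where [11] is recorded as the best upper bound.

**New results.** We improve both bounds so that they meet as $k\to\infty$.

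**Theorem 1.** *For every $k$ there is a number $\rho_k$ such that, as $n\to\infty$,*
$$R_k(P_n)=(\rho_k+o(1))n,\qquad R_k(C_n)=(\rho_k+o(1))n\quad(n\text{ even}).$$
*Moreover:*

*(a) $\rho_k\le k-\frac78+O(1/k)$.*

*(b) For every $\varepsilon>0$, we have $\rho_k\ge k-\frac78-\varepsilon$ for all sufficiently large $k$.*

*In particular, $k-\rho_k\to\frac78$, and the conjecture $\rho_k=k-1$ is false for all large $k$.*

**Corollary 2.** *For all $k$ and $\varepsilon>0$ there is $c$ such that the following holds for even $n\to\infty$ and $p\ge c/n$. If $N\ge(\rho_k+\varepsilon)n$, then with high probability every $k$-colouring of $G(N,p)$ contains a monochromatic $C_n$. If $N\le(\rho_k-\varepsilon)n$, then no $N$-vertex graph has this property.*

We do not determine $\rho_k$ exactly for any individual $k\ge4$, nor the least $k\geq 4$ with $\rho_k>k-1$.

Section 2 reduces the problem to a weighted covering problem by standard methods. Sections 3 and 4 prove (a) and (b), and can be read independently of each other. Section 5 proves Corollary 2.

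## 2. Patterns

Let $V$ be a finite set of *points* with positive weights $w_v$, and write $w(A)=\sum_{v\in A}w_v$. A *cell* is a set $C\subseteq V$ with a partition $C=S_C\cup Q_C\cup I_C$ whose weights $s_C,q_C,i_C$ satisfy
$$2s_C+q_C\le1 .$$
The cell *joins* two points $u,v\in C$, possibly equal, if at least one lies in $S_C$ or both lie in $Q_C$.

A *$k$-pattern* on $V$ is a family of cells, each given one of $k$ colours, such that

- cells of the same colour are disjoint, and
- every two points, equal or not, are joined by some cell.

Define $\rho_k$ to be the supremum of $w(V)$ over all $k$-patterns.

Give the ordered pair $(u,v)$ weight $w_uw_v$. The ordered pairs joined by $C$ have total weight $(s_C+q_C)^2+2s_Ci_C$. Put
$$\ell_C=s_C(1-s_C)+i_C(1-2s_C)\ge s_C/2 .$$
Since $s_C\le s_C+q_C\le1-s_C$, we have
$$w(C)-(s_C+q_C)^2-2s_Ci_C=(s_C+q_C)(1-s_C-q_C)+i_C(1-2s_C)\ge\ell_C.\tag{1}$$
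Summing over the cells gives $w(V)^2\le k\,w(V)$. Thus $1\le\rho_k\le k$.

A matching is *connected* if it lies in one component. The partition into $S,Q,I$ in the next proof follows Knierim and Su [11].

**Lemma 3.** *For all $k$ and $\varepsilon>0$ there is $\delta>0$ such that the following holds for large even $n$. Every $k$-coloured graph $G$ with $v(G)>(1+\varepsilon)\rho_kn$ and $e(G)\ge(1-\delta)\binom{v(G)}2$ has a monochromatic connected matching with $n/2$ edges.*

*Proof.* Suppose not. We may assume $\varepsilon\le1$. By passing to an induced subgraph of at least the same density, we may also assume $v(G)\le3kn$.

Consider a monochromatic component with more than $n/2$ vertices. Take a set $S$ attaining equality in the Tutte–Berge formula. Let $I$ contain one vertex from each odd component left after deleting $S$, and let $Q$ contain the remaining vertices. Then $2|S|+|Q|$ is twice the matching number, so it is less than $n$. In this colour, $I$ is independent and each vertex of $Q$ has at most one neighbour in $I$.

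In each colour, merge the other components (including isolated vertices) into groups of at most $n$ vertices, all but at most one of which have more than $n/2$ vertices. In each group put $S=I=\emptyset$. Each colour now partitions $V(G)$ into at most $6k+1$ sets, each split into three parts.

The *type* of a vertex records its part in every colour. There are at most $M=(18k+3)^k$ types. Discard the types with fewer than $\varepsilon n/M$ vertices. Regard each remaining type as a point whose weight is its size divided by $n$. The total weight exceeds $\rho_k$, and our sets become cells.

Any two remaining types, equal or not, span $\Omega_{k,\varepsilon}(n^2)$ pairs of vertices. At most $\delta(3kn)^2$ of these are non-edges. At most $3k^2n$ are edges running between $Q$ and $I$ in their own colour. For small $\delta$ and large $n$ some other pair remains, so the two types are joined. We obtain a $k$-pattern of weight greater than $\rho_k$, a contradiction. ∎

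We use the following form of Łuczak's connected matching method [6], [12, Lemma 8]: *if the statement of Lemma 3 holds with a constant $\rho>0$ in place of $\rho_k$, then $R_k(C_n)\le(\rho+o(1))n$ for even $n$.* This gives the upper bound $(\rho_k+o(1))n$ for even cycles, and hence for paths.

Conversely, take a $k$-pattern and replace each point $v$ by $\lfloor(n-2)w_v\rfloor$ vertices. Give each edge the colour of a cell joining the corresponding points. A monochromatic path stays in the blow-up of one cell. On that path, every $I$-vertex other than the final vertex is followed by an $S$-vertex. The path therefore has at most $(2s_C+q_C)(n-2)+1<n$ vertices.

This proves the first assertion of Theorem 1. It remains to estimate $\rho_k$.

## 3. The upper bound

Let $k$ be large, and consider a $k$-pattern of weight $N\ge k-1$. We will show that
$$N(k-N)\ge\tfrac78N-O(1),\tag{2}$$
which proves Theorem 1(a).

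### 3.1. Excess

Keep the cells fixed, and maximise $w(V)$ over nonnegative weights subject to the constraints $2s_C+q_C\le1$. The feasible region is bounded, since each point is joined to itself. Choose an optimal vertex of this polytope and delete the points of weight zero. It suffices to treat the resulting pattern.

The number of remaining points is at most the number of tight constraints, so
$$|V|\le\sum_C(2s_C+q_C).\tag{3}$$
This use of a basic solution goes back to Füredi's work on fractional matchings [7].

Let $d_v$ be the number of cells with $v\in S_C$, and $t_v$ the number with $v\in Q_C$. Define
$$E_{uv}=\#\{\text{cells joining }u,v\}-1\ge0,\qquad e_v=\sum_uE_{uv}w_u,\qquad m_v=E_{vv}=d_v+t_v-1.$$
Then $0\le m_v\le k-1$ and $e_v\ge m_vw_v$. Summing (1) over all cells gives
$$N(k-N)\ge\sum_C\ell_C+\sum_vw_ve_v.\tag{4}$$
In particular, $\sum_vw_vd_v=\sum_Cs_C\le2\sum_C\ell_C\le2N$.

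We now redistribute the excess $e_v$ so that points with large $m_v$ receive a definite share. Put
$$\lambda_v=\frac{3m_v}{2(k-1)}\in[0,\tfrac32],\qquad f_v=e_v+\lambda_v\Big(\frac1{e_v}-1\Big),$$
with the convention that $f_v=e_v$ if $m_v=0$. By $e_v\ge m_vw_v$ and (3),
$$\sum_vw_v(f_v-e_v)\le\frac{3}{2(k-1)}\Big(|V|-\sum_vw_vm_v\Big)\le\frac3{2(k-1)}\sum_vw_v(d_v+1)\le5 .$$
In view of (4), it is therefore enough to prove
$$\sum_C\ell_C+\sum_vw_vf_v\ge\tfrac78N-O(1).\tag{5}$$

The AM–GM inequality and $\lambda_v\le\frac32$ give
$$f_v\ge2\sqrt{\lambda_v}-\lambda_v\ge0.94\,\frac{m_v}{k-1}.\tag{6}$$
Let $W=\{v:f_v\ge\frac78\}$. We claim that
$$v\notin W\quad\Longrightarrow\quad m_v<\frac{k-1}3\ \text{ and }\ f_v\ge e_v.\tag{7}$$
Indeed, $2\sqrt\lambda-\lambda>0.9$ on $[\frac12,\frac32]$, so $\lambda_v<\frac12$. If $m_v>0$, the identity $f_v-1=(e_v-1)(1-\lambda_v/e_v)$ then forces $e_v<1$, and so $f_v\ge e_v$.

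### 3.2. Points in no set $S_C$

Let $V_0=\{v:d_v=0\}$. A cell joins $v\in V_0$ to weight at most $1$ if $v\in Q_C$, and to weight at most $\frac12$ otherwise. Hence
$$N+e_v\le t_v+(k-t_v)/2.$$
It follows that $t_v\ge k-2$ and $e_v\le1$. By (7), $V_0\subseteq W$.

Suppose that $x=w(V_0)\ge99$, and put $z_C=w(Q_C\cap V_0)$. The bounds just proved give
$$\sum_Cz_C(s_C+q_C)\ge x(N-1),\qquad \sum_Cz_C^2\le\sum_{u,v\in V_0}w_uw_v(E_{uv}+1)\le x^2+x.$$
By Cauchy–Schwarz,
$$\sum_vw_v(m_v+1)=\sum_C(s_C+q_C)\ge\sum_C(s_C+q_C)^2\ge0.99(N-1)^2.$$
Now (6) gives $\sum_v w_vf_v\ge0.9N$ for large $k$, which proves (5).

We may therefore assume $w(V_0)<99$. Partition $V\setminus W$ into
$$V_1=\{v\notin W:d_v=1\},\qquad V_2=\{v\notin W:d_v\ge2\},$$
and put $a_C=w(S_C\cap V_1)$ and $x_C=w(S_C\cap V_2)$.

### 3.3. Points in several sets $S_C$

The next proof counts positive eigenvalues, in the spirit of the Graham–Pollak theorem [9].

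**Lemma 4.** $\displaystyle\sum_{v\in V_2}w_ve_v\ge\frac12w(V_2)-\sum_C\min\Big\{\frac1{16},\frac{x_C}2\Big\}$.

*Proof.* Obtain $U$ from $V_2$ by deleting every set $S_C$ with $x_C<\frac18$. Let $M$ be the number of cells with $x_C\ge\frac18$, so that at most $M$ of the sets $S_C$ meet $U$.

Let $B$ be the principal submatrix, indexed by $U$, of $E-\sum_C\mathbf 1_{Q_C}\mathbf 1_{Q_C}^{\mathsf T}$. For a real vector $z$ supported on $U$, write $z(A)=\sum_{v\in A}z_v$. Then
$$z^{\mathsf T}Bz=\sum_Cz(S_C)\big(z(S_C)+2z(Q_C\cup I_C)\big)-z(V)^2 .$$
This form is nonpositive on a subspace of codimension at most $M$. So $B$ has at most $M$ positive eigenvalues.

Since $E$ has nonnegative entries and $2z_uz_v\le z_u^2w_v/w_u+z_v^2w_u/w_v$, we also have
$$z^{\mathsf T}Bz\le z^{\mathsf T}Ez\le\sum_{v\in U}\frac{e_v}{w_v}z_v^2 .$$
Note that $e_v\ge w_v>0$ on $U$. Let $D$ be the diagonal matrix with entries $\sqrt{w_v/e_v}$. All eigenvalues of $DBD$ are at most $1$, and at most $M$ are positive. As $B_{vv}=d_v-1\ge1$,
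$$\sum_{v\in U}\frac{w_v}{e_v}\le\operatorname{tr}(DBD)\le M .$$
Finally, $e_v\ge\frac12-\frac1{16e_v}$ by AM–GM. Hence
$$\sum_{v\in V_2}w_ve_v\ge\frac{w(U)}2-\frac M{16}\ge\frac{w(V_2)}2-\sum_{C:\,x_C<1/8}\frac{x_C}2-\frac M{16}.\qquad∎$$

### 3.4. Points in exactly one set $S_C$

Call a cell *principal* if $a_C>0$.

**Lemma 5.** *Each colour has at most two principal cells, and every principal cell has $\ell_C\ge\frac14$. If $C,C'$ are distinct principal cells of the same colour, then*
$$\sum_{v\in V_1\cap(S_C\cup S_{C'})}w_ve_v\ge2a_Ca_{C'}.$$

*Proof.* Let $v\in S_C\cap V_1$. By (7), $t_v=m_v<(k-1)/3$. Since $v$ is joined to every point,
$$N\le w(C)+t_v+\frac{k-1-t_v}2<w(C)+\frac23N .$$
Thus $w(C)>N/3$, so each colour has at most two principal cells. Also $i_C\ge N/3-1\ge\frac14$, which gives
$$\ell_C\ge\tfrac14+s_C(\tfrac12-s_C)\ge\tfrac14.$$

Put $A=S_C\cap V_1$ and $A'=S_{C'}\cap V_1$. A cell $D$ can join a point of $A$ to a point of $A'$ only if both lie in $Q_D$. Therefore
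$$2a_Ca_{C'}\le2\sum_Dw(A\cap Q_D)\,w(A'\cap Q_D)\le\sum_Dw(A\cap Q_D)^2+\sum_Dw(A'\cap Q_D)^2 .$$
All pairs inside $A$ are already joined by $C$, and $A\cap Q_C=\emptyset$. So the first sum on the right is at most $\sum_{v\in A}w_ve_v$. The same argument applies to $A'$. ∎

### 3.5. Completing the proof

For each colour $j$, let $a_j,a_j'\in[0,\frac12]$ be the values $a_C$ of its principal cells, padded with zeros if there are fewer than two. The sets $S_C\cap V_1$ partition $V_1$. By (7) and Lemmas 4 and 5,
$$\sum_vw_vf_v\ge\frac78w(W)+\frac12w(V_2)-\sum_C\min\Big\{\frac1{16},\frac{x_C}2\Big\}+\sum_{j=1}^k2a_ja_j' .$$
We also have
$$\tfrac78w(W)+\tfrac12w(V_2)=\tfrac54N-\tfrac54\sum_Ca_C-\tfrac38\big(w(W)+2w(V_2)\big),$$
$$w(W)+2w(V_2)\le w(V_0)+\sum_C(s_C-a_C),\qquad x_C\le s_C-a_C .$$
Define the increasing function $\psi(x)=\min\{\frac78x,\ \frac1{16}+\frac38x\}$. Combining the last three displays gives
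$$\sum_C\ell_C+\sum_vw_vf_v\ge\frac54N-\frac38w(V_0)+\sum_C\Big[\ell_C-\frac54a_C-\psi(s_C-a_C)\Big]+\sum_{j=1}^k2a_ja_j'.\tag{8}$$

If $C$ is not principal, its bracket is nonnegative, because $s(1-s)\ge\psi(s)$ on $[0,\frac12]$. This inequality is clear for $s\le\frac18$. For larger $s$ it follows from
$$s(1-s)-\tfrac1{16}-\tfrac38s=(s-\tfrac18)(\tfrac12-s).$$

If $C$ is principal, its bracket is at least $\theta(a_C)$, where
$$\theta(a)=\tfrac14-\tfrac54a-\psi(\tfrac12-a)=\max\{-\tfrac78a,\ -\tfrac3{16}-\tfrac38a\}.$$
Note that $\theta(0)=0$. The function $\theta(a)+\theta(a')+2aa'$ is affine in each variable on each rectangle of the grid $\{0,\frac38,\frac12\}^2$. Its minimum is therefore attained at a grid point. Multiplied by $64$, its values there are as follows.

| | $a'=0$ | $a'=3/8$ | $a'=1/2$ |
|---|---|---|---|
| $a=0$ | $0$ | $-21$ | $-24$ |
| $a=3/8$ | $-21$ | $-24$ | $-21$ |
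| $a=1/2$ | $-24$ | $-21$ | $-16$ |

Each colour thus contributes at least $-\frac38$ to the last two sums in (8). Since $k\le N+1$, the right side of (8) is at least
$$\tfrac54N-\tfrac38k-O(1)\ge\tfrac78N-O(1).$$
This proves (5), and with it Theorem 1(a). ∎

## 4. The construction

We use only two kinds of cell.

- A *star* has $Q_C=\emptyset$. It consists of a *centre* $S_C$ of weight at most $\frac12$ and any set $I_C$ of *leaves*.
- A *clique* has $C=Q_C$ and weight at most $1$.

Fix an integer $L\ge3$, and put
$$\alpha=\frac78+\frac5L,\qquad\gamma=\frac7{16}+\frac2L,\qquad\delta=\frac1{4L^2}.$$
Note that $\gamma+L\delta\le\alpha/2$. For every sufficiently large $k$ we will construct a $k$-pattern of weight $k-\alpha$. Since $L$ is arbitrary, this proves Theorem 1(b). Implicit constants in this section may depend on $L$.

**Outline.** The construction in [15] has two stars in each of $k-1$ colours, and spends the last colour on joining the two centres of each colour. We also give almost every colour two stars. We join their centres more economically, using chains of stars with overlapping centres.

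These chains leave some points unused in some colours. We recover that capacity by placing such points in cliques that lie mostly in a *reservoir* of weight $\Theta(\sqrt k)$. The cliques also join all pairs inside the reservoir. This frees the reservoir points to serve as leaves in the remaining colours.

### 4.1. A flexible family of centres

The following lemma will be used in the last step.

**Lemma 6.** *Fix positive integers $q,D$ and $\varepsilon>0$. Let $K$ be large and $K\le M\le2qK$. There are families $\mathcal M_1,\dots,\mathcal M_K$ of subsets of $[M]$ with the following properties.*

1. *Each $\mathcal M_c$ consists of disjoint sets of size at most $q$, which together cover at most $\varepsilon M$ elements.*
2. *Let $Z\subseteq[M]$ differ in at most $D$ elements from the set of odd numbers in $[M]$, or from the set of even numbers in $[M]$. Let $J\subseteq[K]$ satisfy $|J|\ge K-D$ and $|Z|\le q|J|$. Then $Z$ is a union of sets chosen from the families $\mathcal M_c$ with $c\in J$, at most one for each $c$.*

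*Proof.* Call a nonempty subset of $[M]$ *short* if it has at most $q$ elements and diameter at most $2(q+D)$. Call two distinct short sets *close* if they have elements at distance at most $2q/\varepsilon$. The closeness graph has maximum degree at most a constant $\Lambda=\Lambda(q,D,\varepsilon)$.

Independently for each $c$, mark each short set independently with probability $\frac12$. Let $\mathcal M_c$ consist of the marked sets that are close to no other marked set. These sets are disjoint, and there are at most $\varepsilon M/(2q)+1$ of them. So property 1 holds.

A given short set belongs to $\mathcal M_c$ with probability at least $2^{-\Lambda-1}$. Among any $a$ short sets, at least $a/(\Lambda^2+1)$ have pairwise disjoint closed neighbourhoods in the closeness graph. Hence the probability that none of the $a$ sets belongs to $\mathcal M_c$ is at most $e^{-\kappa a}$, for a constant $\kappa>0$.

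Fix $Z$ and $J$. Cut $Z$, in increasing order, into pieces of size $q$, the last possibly smaller. There are at most $|J|$ pieces, and each is short. We want to match the pieces to distinct indices $c\in J$ whose families contain them.

If this is impossible, Hall's theorem gives $a\ge1$ pieces and $a'=|J|-a+1\ge1$ indices such that none of these pieces lies in any of these families. Put $s=\min\{a,a'\}$. There are at most $K^{2s}$ choices for the pieces and indices, and $aa'\ge sK/3$. The probability of failure is thus at most
$$2\sum_{s\ge1}\big(K^2e^{-\kappa K/3}\big)^s=e^{-\Omega(K)}.$$
There are only polynomially many pairs $(Z,J)$, so a union bound completes the proof. ∎

### 4.2. Strips and modules

Fix a tournament on $[L]$ whose in-degrees $g_j$ satisfy
$$g_{j+1}-g_j\equiv L-j-1\pmod2\qquad(1\le j\le L-2).\tag{9}$$
To obtain one, orient the edges inside $[L-1]$ arbitrarily. Then use the edge between $j$ and $L$ to set the parity of $g_j$ for each $j<L$.

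A *strip* consists of disjoint sets $X_j,Y_j,B_j$ for $j\in[L]$, of weights $\frac14,\frac14,\frac12$ respectively. All its points have weight $\delta$. Put $A_j=X_j\cup Y_j$. The strip has total weight $L$, and it has $L$ colours of its *own*. In its own colour $j$ it has two stars:

- one with centre $A_j$ and leaves $X_i$ ($i<j$);
- one with centre $B_j$ and leaves $X_i$ ($i\ge j+2$), $Y_i$ ($i>j$) and $B_i$ ($i\to j$).

The other points of the strip are *idle* in colour $j$. They form the sets $X_{j+1}$ (if $j<L$), $Y_i$ ($i<j$) and $B_i$ ($j\to i$). Let $H_j$ be their total weight. Then
$$H_j=\frac j4+\frac{L-1-g_j}2\qquad(j<L).\tag{10}$$

The strip also has stars $T_0,\dots,T_L$, whose colours will be borrowed from the reservoir. Their centres are
$$F\cup X_1\ \text{ for }T_0,\qquad Y_j\cup X_{j+1}\ \text{ for }T_j\ (0<j<L),\qquad Y_L\cup F'\ \text{ for }T_L .$$
Here $F$ and $F'$ are sets of reservoir points, each of weight $\frac14$, to be chosen for this strip. The leaves of $T_j$ in the strip are the sets $Y_i$ with $i<j$ and $B_i$ with $i\ge j$.

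**These stars join all pairs of points in the strip.** Indeed:

- $X_i$ is joined to $X_j\cup Y_j$ for $j\ge i$ by the star with centre $A_j$.
- $Y_i$ is joined to $Y_j$ for $j\ge i$ by $T_j$, and to $X_j$ for $j>i$ by $T_{j-1}$.
- $B_i$ is joined to $Y_j$ for $j\le i$, and to $X_j$ for $j\le i+1$, by $T_0,\dots,T_i$. The remaining sets $X_j,Y_j$ are leaves of the star with centre $B_i$.
- Each $B_i$ is a centre, and distinct sets $B_i,B_j$ are joined according to the tournament.

A *module* consists of two strips and two further stars $U_0,U_L$. The centre of $U_0$ is the union of the two copies of $X_1$. The centre of $U_L$ is the union of the two copies of $Y_L$. These two stars will have leaves only in the reservoir. The stars $T_j$ of both strips, together with $U_0$ and $U_L$, are the $2L+4$ *borrowed stars* of the module.

For a strip point $v$, let $h(v)$ be the number of own colours in which $v$ is idle. Let $u(v)$ be the number of borrowed stars containing $v$. Every $Y_j$ is joined to $F'$, and every $B_j$ is joined to $F$. To record this, put $\phi(v)=\frac14$ on the sets $Y_j$ and $B_j$, and $\phi(v)=0$ on the sets $X_j$. Finally, put
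$$r(v)=\tfrac12u(v)-h(v)-\phi(v).$$
These functions have the following values.

| set | $h$ | $u$ | $r$ | $2r+h$ |
|---|---|---|---|---|
| $X_1$ | $0$ | $2$ | $1$ | $2$ |
| $X_j$, $j>1$ | $1$ | $1$ | $-\frac12$ | $0$ |
| $Y_j$, $j<L$ | $L-j$ | $L-j+1$ | $\frac14-\frac{L-j}2$ | $\frac12$ |
| $Y_L$ | $0$ | $2$ | $\frac34$ | $\frac32$ |
| $B_j$ | $g_j$ | $j+1$ | $\frac j2+\frac14-g_j$ | $j+\frac12-g_j$ |

Since $\sum_jg_j=\binom L2$, summing over one strip gives
$$\sum_vw_v\big(2r(v)+h(v)\big)=\frac12+\Big(\frac L8+\frac14\Big)+\frac{3L}4=\frac78L+\frac34.\tag{11}$$
This identity is the source of the constant $\frac78$ in the construction.

### 4.3. The reservoir points used by a module

Given a rational number $t_0$, define for $j\in[L]$
$$t_j=t_{j-1}+r(Y_j)-r(X_j),\qquad a_j=r(X_j)-\gamma-t_{j-1},\qquad b_j=r(B_j)-\gamma,\qquad c_j=-a_j-b_j.$$
Thus
$$a_j+t_{j-1}=r(X_j)-\gamma,\qquad a_j+t_j=r(Y_j)-\gamma,\qquad b_j=r(B_j)-\gamma.\tag{12}$$
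For $1\le j\le L-2$, the table gives
$$c_{j+1}-c_j=r(Y_j)-r(X_{j+1})+r(B_j)-r(B_{j+1})=\frac14-\frac{L-j}2+g_{j+1}-g_j .$$
By (9) and (10), it follows that
$$(c_{j+1}+H_{j+1})-(c_j+H_j)=\frac{g_{j+1}-g_j-(L-j-1)}2\in\mathbb Z .$$
Increasing $t_0$ increases all the $t_j$ and $c_j$ by the same amount. We can therefore fix $t_0$ so that

- all $t_j$ are positive,
- $c_j+H_j$ is an integer for every $j<L$, and
- $n_j:=\lfloor c_j+H_j\rfloor>H_j/\delta$ for every $j\in[L]$.

Reservoir points will have weight $\eta=1/(2q)$. Choose the positive integer $q$ so that $\delta$, $\alpha/2$ and all $t_j,a_j$ are integer multiples of $\eta$, and so that $\eta\sum_jn_j\le\frac12$. All these choices depend only on $L$.

Each module will use the following **pairwise disjoint** sets of reservoir points.

**(i) Cliques.** Each strip has $n_j$ cliques of weight $1$ in its own colour $j$. Each of the $H_j/\delta$ points idle in colour $j$ lies in a separate one of these cliques, together with reservoir points of total weight $1-\delta$. The other cliques lie entirely in the reservoir. Together, these $n_j$ cliques use reservoir weight $n_j-H_j\le c_j$.

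**(ii) Borrowed stars.** Each strip has its sets $F$ and $F'$. For $0<j<L$, each of the two stars $T_j$ has reservoir leaves of total weight $t_j$. The stars $U_0$ and $U_L$ have reservoir leaves of total weight $t_0$ and $t_L$ respectively.

Call these $O(1)$ reservoir points *special* for the module.

Let $2\sigma$ be the total weight of the ordered pairs of distinct reservoir points joined by the cliques of one module. Let $2\tau$ be the total weight of the reservoir points in its borrowed stars. Thus
$$\tau=\frac12+\sum_{j=1}^L\frac{t_{j-1}+t_j}2 .$$

**Lemma 7.** $\sigma>\tau$.

*Proof.* A clique of one strip with reservoir weight $y$ contributes $y(y-\eta)$ to $\sigma$. Since $(1-\delta)^2\ge1-2\delta$, and only $n_L$ is affected by rounding,
$$\sigma\ge\sum_j(n_j-2H_j)-\eta\sum_jn_j\ge\sum_j(c_j-H_j)-\frac32 .$$
By (12),
$$c_j=\frac{t_{j-1}+t_j}2+2\gamma-\frac{r(X_j)+r(Y_j)}2-r(B_j).$$
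Also $\sum_jH_j=\sum_vw_vh(v)$, where $v$ ranges over one strip. So (11) gives
$$\sum_j(c_j-H_j)=\tau-\frac12+2L\gamma-\Big(\frac78L+\frac34\Big)=\tau+\frac{11}4 .$$
Hence $\sigma\ge\tau+\frac54$. ∎

### 4.4. Assembling the pattern

Let $k\to\infty$. Choose $K\equiv k\pmod{2L}$ with
$$K=\sqrt{\frac{(\sigma+\tau)k}{2L}}+O(1).$$
Take
$$m=\frac{k-K}{2L}=(1+o(1))\frac{K^2}{\sigma+\tau}$$
modules, with disjoint strips and distinct own colours. The remaining $K$ colours are the *reservoir colours*.

Add a reservoir $R=[M]$ of $M=(K-\alpha)/\eta$ points, each of weight $\eta$. The total weight is
$$2Lm+K-\alpha=k-\alpha.$$
Pairs inside a strip are already joined. We join all other pairs in five steps.

**Step 1: pairs in different strips.** Order all $2m$ strips. Consider two of them, and use primes for the later one. For all $i,j\in[L]$:

- add $A_i$ as leaves to the star with centre $A'_j$;
- add $B_i$ as leaves to the star with centre $B'_j$;
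- add $A'_j$ as leaves to the star with centre $B_i$;
- add $B'_j$ as leaves to the star with centre $A_i$.

This joins the two strips completely. Each strip point is used once in each own colour of every other strip.

**Step 2: pairs in the reservoir.** Let $\Gamma$ be the disjoint union of the complete graphs on the reservoir parts of the cliques of one module. It is a fixed graph with $\sigma/\eta^2$ edges.

Wilson's theorem [16] implies that, for every fixed graph $\Gamma$ with at least one edge, every sufficiently large complete graph of order $1$ modulo $2e(\Gamma)$ has an edge decomposition into copies of $\Gamma$. Apply this to all but $O(1)$ points of $R$, and cover the $O(M)$ remaining pairs with one copy each. We cover all pairs of distinct points of $R$ with
$$(1+o(1))\frac{M^2\eta^2}{2\sigma}=(1+o(1))\frac{K^2}{2\sigma}$$
copies of $\Gamma$. By Lemma 7, this is fewer than $m$.

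Assign these copies to distinct modules, and assign arbitrary copies to the other modules. This places all the cliques in (i). Every two reservoir points, equal or not, are now joined.

**Step 3: the borrowed stars.** By Lemma 7 we may define $\varepsilon>0$ by
$$\frac{2\tau}{\sigma+\tau}=1-3\varepsilon .$$
Apply Lemma 6, with $D$ a sufficiently large constant depending on $L$. For each reservoir colour $c$, make every member of $\mathcal M_c$ the centre of a star of colour $c$. Such a centre has weight at most $q\eta=\frac12$. Call these stars *flexible*. Their leaves will be chosen in Step 5.

A *slot* is a pair consisting of a reservoir point and a reservoir colour. The flexible stars occupy at most $\varepsilon MK$ of the $MK$ slots. The borrowed stars of all modules need
$$2\tau m/\eta=(1-3\varepsilon+o(1))MK$$
slots in total.

Place the borrowed stars one at a time. At every stage at least $\varepsilon MK$ slots are free. So at least $\varepsilon K/2$ colours each have at least $\varepsilon M/2$ free points. Choose such a colour that is not used by another borrowed star of the current module. Then choose the required $O(1)$ points among those free in that colour, avoiding the points already special for the module.

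This places all the sets in (ii). The cells in each reservoir colour are disjoint.

**Step 4: reservoir leaves in the own colours.** Fix a strip. Let $\Sigma$ consist of its set $F$ and the reservoir parts of those of its cliques that contain a point of $B_1\cup\dots\cup B_L$.

For each own colour $j$, let $R_j^0$ be the set of reservoir points in cliques of that colour. Partition $R\setminus R_j^0$ into sets $R_j^A$ and $R_j^B$ so that

- $\Sigma\setminus R_j^0\subseteq R_j^A$, and $R_j^A$ contains no other point special for the module;
- $w(R_j^A)=\frac{K-\alpha}2+a_j$;
- $R_j^A$ differs from the odd numbers, and $R_j^B$ from the even numbers, in $O(1)$ points.

To do so, start from the partition by parity, place the special points as required, and move $O(1)$ other points to correct the weight. Since $w(R_j^0)\le c_j=-a_j-b_j$, we have
$$w(R_j^B)\ge\frac{K-\alpha}2+b_j.$$
Add $R_j^A$ as leaves to the star with centre $A_j$, and $R_j^B$ as leaves to the star with centre $B_j$. The cells in each own colour remain disjoint.

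A point $v$ of the strip is now joined to the reservoir parts of its $h(v)$ cliques, which have total weight $(1-\delta)h(v)$. It is also joined to the following sets.

- If $v\in X_j$: the set $R_j^A$, and the reservoir leaves of $T_{j-1}$ (of $U_0$ if $j=1$), which have weight $t_{j-1}$.
- If $v\in Y_j$: the sets $R_j^A$ and $F'$, and the reservoir leaves of $T_j$ (of $U_L$ if $j=L$), which have weight $t_j$.
- If $v\in B_j$: the sets $R_j^B$ and $F$.

For each $v$, all these sets, including the clique parts, are pairwise disjoint by the choice of $\Sigma$. By (12), their total weight is at least
$$\frac{K-\alpha}2+r(v)-\gamma+\phi(v)+(1-\delta)h(v)=\frac{K-\alpha+u(v)}2-\gamma-\delta h(v)\ge\frac{K+u(v)}2-\alpha .$$
The last step uses $h(v)\le L$ and $\gamma+L\delta\le\alpha/2$.

Let $Z_v$ be the complement in $R$ of the union of these sets. Since $w(R)=K-\alpha$,
$$w(Z_v)\le\frac{K-u(v)}2,\qquad\text{that is,}\qquad|Z_v|\le q\,(K-u(v)).\tag{13}$$
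Moreover, $Z_v$ differs from the odd numbers or from the even numbers in a bounded number of points. This bound depends only on the constants fixed in Section 4.3. We take $D$ in Step 3 to exceed both this bound and $L+1$.

**Step 5: the remaining pairs.** For each strip point $v$, let $J_v$ be the set of the $K-u(v)$ reservoir colours in which $v$ lies in no borrowed star. By (13) and Lemma 6, $Z_v$ is a union of centres of flexible stars with distinct colours in $J_v$. Add $v$ as a leaf to these stars. Then $v$ is joined to the whole reservoir, and it still lies in at most one cell of each colour.

All pairs of points are now joined, and cells of the same colour are disjoint. Every centre has weight at most $\frac12$, and every clique has weight $1$. We have constructed a $k$-pattern of weight $k-\frac78-\frac5L$. This proves Theorem 1(b). ∎

## 5. Random graphs

*Proof of Corollary 2.* The second assertion follows directly from Theorem 1. For the first, we may take $N=\lceil(\rho_k+\varepsilon)n\rceil$. Choose $\xi>0$ small in terms of $k$ and $\varepsilon$, and then choose $c$ large.

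We use the uniformity of $G(N,p)$ and the multicolour sparse regularity lemma, as stated in [1, Sections 2.3 and 2.4]. With high probability, every $k$-colouring admits $r$ disjoint clusters of a common size $m\ge(1-\xi)N/r$, where $1/\xi\le r=O(1)$, such that

- all but $\xi\binom r2$ pairs of clusters are $(\xi,p)$-regular in every colour, and
- each such pair has density at least $p/(2k)$ in some colour.

Give each regular pair such a colour. By Lemma 3, the resulting graph on the clusters has a monochromatic connected matching with $h\ge r/(2\rho_k+\varepsilon)$ edges.

The embedding proposition in [1, Section 3.2] applies to a connected matching with $h$ edges in a graph of bounded order whose edges represent $(\xi,p)$-regular pairs of density at least $\xi p$, with clusters of size $m$. It yields a cycle $C_{2\ell}$ whenever
$$A\log m\le\ell\le(1-50\xi)hm,$$
where $A$ depends only on the order of that graph. For small $\xi$,
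$$2(1-50\xi)hm\ge(1-51\xi)\,\frac{\rho_k+\varepsilon}{\rho_k+\varepsilon/2}\,n\ge n.$$
We may therefore take $\ell=n/2$. ∎
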